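\documentclass[twocolumn]{revtex4}
\usepackage{amsmath}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tg}{\tilde{g}}
\newcommand{\tG}{\tilde{G}}
\newcommand{\tD}{\tilde{D}}
\newcommand{\tI}{\tilde{I}}
\newcommand{\tJ}{\tilde{J}}
\newcommand{\hR}{\hat{R}}
\newcommand{\clT}{{\cal T}}
\newcommand{\clO}{{\cal O}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\re}{\mathrm{Re}\,}

\begin{document}

\title{Negative superdiffusion on a comb due to the conservation of particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Transport on a comb whose axis carries the flow $v|x|^s$, $s>1$, is solved exactly. Just one solution conserves the number of particles. It describes a long closed comb and has an upstream tail $|x|^{-s}$ at every positive time. The previously proposed law $t^{-3/2}|x|^{1-2s}$ cannot be the upstream tail unless particles are created. Instead it gives the difference between the upstream and downstream tails, with an amplitude that changes sign exactly at $s=2$. The asymptotics are proved with uniform error bounds and for all waiting-time exponents $0<\alpha<1$.
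\end{abstract}

\maketitle

A comb \cite{comb} with a flow along its axis is a minimal model of contaminant transport in porous rocks and percolation clusters, where particles are both carried by the fluid and trapped in dead ends. For the velocity $v|x|^s$ the regimes are classified by the exponent $s$. Uniform flow was analyzed in \cite{dk}. Baskin and Iomin \cite{bi} found superdiffusion along the flow for $0<s<1$ and a log-normal distribution for $s=1$. For $s>1$, Iomin and Baskin \cite{ib} predicted negative superdiffusion, that is, a tail $t^{-3/2}|x|^{1-2s}$ upstream of the source. They obtained it from a Liouville--Green solution at large $|x|$. Such a solution is defined up to a factor depending on the Laplace variable, and this factor was not matched to the initial condition.

When $s>1$ the flow takes a particle to infinity in a finite time. For Brownian motion without traps, the resulting downstream tail and the escape time have been studied in \cite{unstable,km}. The return of escaped particles from the opposite infinity is familiar from neuron models \cite{neuron}. Ryabov, Zem\'anek and Filip \cite{rzf} found that the steady state with such a return has tails $|x|^{-s}$ and a maximum displaced against the current. The role of boundaries at infinity for the ordinary Fokker--Planck equation goes back to Feller and Hille \cite{fh}, and its probability solution in one dimension is unique \cite{bks}. Escape to infinity in the presence of trapping was recently considered for reflected diffusions \cite{mv}. None of these works gives the time-dependent profile on a comb.

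In this Letter we find that profile and so determine when negative superdiffusion occurs. The effect is absent on an open comb. If the number of particles is conserved, it is unavoidable for $s>1$, and the tail is heavier than predicted in \cite{ib}. The law of \cite{ib} appears at the next order, where we find a transition at $s=2$.

The distribution $G(t,x,y)$ on the comb obeys
\be\label{comb}
\frac{\partial G}{\partial t}+\delta(y)\frac{\partial}{\partial x}
\Big(v|x|^sG-\tD\frac{\partial G}{\partial x}\Big)
=D\frac{\partial^2G}{\partial y^2},
\ee
with $G(0,x,y)=\delta(x)\delta(y)$. We take $v>0$, so that upstream means $x<0$. Measuring $x$, $y$ and $t$ in units of $\ell=(\tD/v)^{1/(s+1)}$, $4D\ell^2/\tD$ and $4D\ell^4/\tD^2$ gives $v=\tD=1$ and $D=1/4$. By a solution we mean a function $G\ge0$ whose Laplace transform $\tG(p,x,y)$, for every $p>0$, is continuous, is integrable over the plane, and satisfies the transformed equation in the sense of distributions.

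Let $g(t,x)=G(t,x,0)$ be the density on the axis and $G_1=\int G\,dy$ the total density. Integrability along the teeth gives $\tG=\tg\, e^{-2\sqrt p|y|}$, and hence
\be\label{ode}
\lambda\tg+j'=\delta(x),\quad j=|x|^s\tg-\tg',\quad \tG_1=\frac{\lambda}{p}\tg ,
\ee
where $\lambda=p^{1/2}$. We allow $\lambda=p^\alpha$ with any $0<\alpha<1$. Equation (\ref{ode}) then describes the continuous time random walk (CTRW) in the same flow, and a solution is a function $g\ge0$ with continuous and integrable $\tg$. The number of particles $N(t)=\int G_1dx$ satisfies
\be\label{mass}
p\tilde N=1+j(-\infty)-j(+\infty).
\ee

First we find all solutions for $s>1$. Put $n=s+1$, $\Phi(x)=x|x|^s/n$, and
\be\label{R}
(\hR\phi)(x)=\int_x^\infty e^{\Phi(x)-\Phi(z)}\phi(z)\,dz .
\ee
For bounded continuous $\phi$, Laplace's method gives the following at either infinity. If $\phi\to a$, then $|x|^s\hR\phi\to a$. If $\phi=O(|x|^{-m})$, then $\hR\phi=O(|x|^{-m-s})$. If $\phi=a|x|^{-m}[1+O(|x|^{-n})]$, then $\hR\phi=a|x|^{-m-s}[1+O(|x|^{-n})]$. In particular,
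\be\label{rho}
\rho(x)\equiv\hR1=|x|^{-s}+O(|x|^{-2s-1})
\ee
is integrable. We define
\[
T(x)=\int_x^\infty\!\rho\,dz,\quad S(x)=\int_{-\infty}^x\!\rho\,dz,\quad \clT=S+T .
\]
Both $\hR T$ as $x\to+\infty$ and $\hR S$ as $x\to-\infty$ equal
\be\label{RT}
\frac{|x|^{1-2s}}{s-1}+O(|x|^{-3s}).
\ee

Now set
\be\label{rec}
U_0=1,\quad F_k=\hR U_k,\quad U_{k+1}(x)=\int_x^\infty F_k\,dz .
\ee
Each $U_k$ is nonincreasing, so induction gives
\be\label{maj}
0<F_k\le\rho U_k,\qquad 0<U_k\le T^k/k!\,.
\ee
Therefore $U=\sum\lambda^kU_k$ and $F=\sum\lambda^kF_k$ are entire in $\lambda$, and
\be\label{sys}
U'=-\lambda F,\qquad F'=|x|^sF-U .
\ee
Thus $F$ solves the homogeneous part of Eq.~(\ref{ode}) with flux $U$. A second solution is $E(x)=e^{\Phi(x)}U(-x)$, with flux $-\lambda e^{\Phi(x)}F(-x)$.

Write $u=U(0)$, $w=F(0)$ and $\Delta=U(-\infty)$. These are functions of $\lambda$, and their Taylor coefficients will be denoted by $u_k$, $w_k$, $\Delta_k$. Note that $\Delta_0=1$ and $\Delta_1=\clT$. By Eq.~(\ref{sys}), $U(x)U(-x)+\lambda F(x)F(-x)$ is constant. Comparing $x=0$ with $x=\infty$ yields
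\be\label{wr}
\Delta=u^2+\lambda w^2 .
\ee
It follows that the continuous function
\be\label{g0}
\tg_0=\begin{cases}uF(x)/\Delta,&x\ge0,\\ wE(x)/\Delta,&x\le0,\end{cases}
\ee
has a unit jump of the flux at $x=0$ and solves Eq.~(\ref{ode}). Since $F$ is integrable and $E$ is not, every solution has the form
\be\label{all}
\tg=\tg_0+\tI(p)H,\qquad H=F/\Delta .
\ee
All these functions vanish at both infinities together with their derivatives. The boundary conditions used in \cite{ib} therefore leave $\tI$ free.

As $x\to-\infty$, $|x|^s\tg\to\tI$. A finite pointwise limit of Laplace transforms of positive measures is the transform of a positive measure, and the distribution functions converge at continuity points \cite{feller}. Hence $\tI$ is the transform of a positive measure $I$, the influx from $-\infty$, and
\be\label{influx}
\lim_{x\to-\infty}|x|^s\int_{t_1}^{t_2}g\,dt=I([t_1,t_2])
\ee
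whenever $t_1,t_2>0$ are not atoms of $I$. We show below that $\tg_0$ and $H$ are transforms of positive functions $g_0(t,x)$ and $h(t,x)$. So, conversely, every positive measure with a finite transform gives a solution.

The fluxes of (\ref{all}) are $j(-\infty)=\tI$ and $j(+\infty)=(u+\tI)/\Delta$. By Eq.~(\ref{mass}), $N\equiv1$ if and only if
\be\label{J}
\tI=\tJ\equiv\frac{u}{\Delta-1}.
\ee
This is also the transform of a positive function, as shown below. Thus exactly one solution conserves the number of particles.

The choices $\tI=\tJ$ and $\tI=0$ correspond to two finite systems. On $[-L,L]$ the general solution is $\tg_0+aH+a'E/E(L)$. For fixed $p$, the flux of $E/E(L)$ tends to zero at both ends as $L\to\infty$. If the ends are joined, the periodicity conditions for $\tg$ and $j$ tend to the nonsingular system $a'=0$, $a=(u+a)/\Delta$. Hence the transform for a long closed comb tends to that of the conservative solution. If the ends absorb, the conditions $\tg(L)=0$ and $L^s\tg(-L)=0$ tend to $a'=a=0$. Hence $g_0$ describes a long open comb.

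We can now state the results. Fix any $t_0>0$. All estimates hold for $t\ge t_0$ and, unless stated otherwise, for $|x|\ge1$. The error constants depend only on $s$, $\alpha$ and $t_0$.

(i) The conservative solution satisfies
\begin{align}
g={}&J(t)\rho(x)+\frac{\sgn(x)\,\dot A(t)}{(s-1)|x|^{2s-1}}\nonumber\\
&+O\big(t^{-1-\alpha}|x|^{2-3s}\big),\label{main}\\
G_1={}&A(t)\rho(x)+O\big(t^{-\alpha}(1+|x|)^{1-2s}\big),\label{mainG}
\end{align}
where (\ref{mainG}) holds for all $x$. The functions $J$ and $A$ have transforms $\tJ$ and $\lambda\tJ/p$. They are continuous and strictly positive for $t>0$, and
\begin{align}
J&=\frac{t^{\alpha-1}}{\clT\,\Gamma(\alpha)}+O(t^{-1-\alpha}),\label{Jt}\\
A&=\frac1\clT+\frac{c\,t^{-\alpha}}{\Gamma(1-\alpha)}+O(t^{-2\alpha}),\label{At}\\
\dot A&=\frac{c\,t^{-1-\alpha}}{\Gamma(-\alpha)}+O(t^{-1-2\alpha}).\label{Adot}
\end{align}

(ii) With $\theta=\pi/n$ and $\kappa=\cos\theta$, the constants are
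\begin{align}
\clT&=n^{2/n}\,\Gamma(1+1/n)^2\,(1+1/\kappa),\label{T}\\
c&=\frac{2\kappa-1}{4\kappa(1+\kappa)}\,\sigma,\qquad
\sigma=1-\frac{2u_2}{u_1^2}\in(0,1).\label{c}
\end{align}
In particular, $c$ has the sign of $s-2$.

(iii) On the open comb the upstream tail is
\be\label{open}
g_0=e^{-|x|^n/n}\big[h(t,0)+O(t^{-1-\alpha}|x|^{1-s})\big],
\ee
where $h(t,0)>0$. A unit pulse injected at $x=-\infty$ adds, for $x\le-1$, the density $h=g_*[1+O(|x|^{1-s})]$, where
\be\label{gstar}
g_*(t,x)=\frac{t^{-1-\alpha}|x|^{1-2s}}{(s-1)|\Gamma(-\alpha)|}.
\ee

Result (i) establishes negative superdiffusion. At every $t>0$ the upstream tail of both $g$ and $G_1$ is $|x|^{-s}$. An upstream moment of order $q>0$ is infinite exactly when $q\ge s-1$, while the threshold in \cite{ib} is $2s-2$. For the comb at large $|x|$ and $t$, in the original units,
\be\label{phys}
g\simeq\frac{\tD}{2\clT\ell^2\,v|x|^s\sqrt{\pi Dt}} .
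\ee
The particles in this tail have gone around the closed comb. The limit $\rho/\clT$ of $G_1$ is the steady state of \cite{rzf}, where Eq.~(\ref{T}) was obtained for odd $n$ as a mean passage time.

For $\alpha=1/2$, $g_*$ is the tail found in \cite{ib}, including its coefficient. By (iii) it arises from the choice $\tI=1$, which adds a second packet to the released one. In fact no solution with $N\le1$ has an upstream tail of order $|x|^{1-2s}$ locally uniformly in $t>0$. For such a solution Eq.~(\ref{influx}) would force $I$ to be an atom $m\delta(t)$. Then Eq.~(\ref{mass}) gives $p\tilde N\to1+m$ as $p\to\infty$, because $u/\Delta$ and $1/\Delta$ tend to zero (see Eq.~(\ref{prob})). So $m=0$, and the tail is (\ref{open}), a contradiction.

The law $g_*$ does have a meaning for the conservative solution. Equations (\ref{rho}), (\ref{main}), (\ref{Jt}) and (\ref{Adot}) give, for $x\ge1$,
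\be\label{excess}
\frac{g(t,-x)-g(t,x)}{g_*(t,x)}
=2c+O\Big(t^{-\alpha}+x^{1-s}+\frac{t^{2\alpha}}{x^{2}}\Big).
\ee
Thus for $x\gg t^\alpha\gg1$ the upstream tail on the axis exceeds the downstream one if $s>2$, and falls below it if $1<s<2$. At $s=2$ the term proportional to $g_*$ vanishes. The threshold does not depend on $\alpha$. It is also seen in the leading tail of the total density: by Eq.~(\ref{At}), the amplitude $A(t)$ overshoots its final value when $s>2$, and approaches it from below when $s<2$.

The condition $s>1$ is necessary. Let $0\le s\le1$. For $x<0$ we have $j'=-\lambda\tg$, so $j(-\infty)$ exists, and
\[
\tg(x)=e^{\Phi(x)}\tg(0)+\int_x^0e^{\Phi(x)-\Phi(z)}j(z)\,dz .
\]
If $j(-\infty)\neq0$, then $\tg\sim j(-\infty)|x|^{-s}$ is not integrable. Hence $j(-\infty)=0$, $j\le0$, and $\tg(x)\le\tg(0)e^{-|x|^n/n}$. This excludes an upstream power law in any finite time window.

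It remains to prove (i)--(iii) and the positivity used above. Consider the diffusion $dX=|X|^sd\tau+\sqrt2\,dW$ without traps. By Feller's test, $-\infty$ is an entrance boundary and $X$ reaches $+\infty$ at an almost surely finite time $\zeta>0$. By Eq.~(\ref{sys}), $\psi(x)=U(-x)$ is a bounded solution of $\psi''+|x|^s\psi'=\lambda\psi$. Optional stopping of $e^{-\lambda\tau}\psi(X_\tau)$ gives
\be\label{prob}
U(-x)=\Delta\,\langle e^{-\lambda\zeta}\rangle_{X_0=x},\qquad\re\lambda\ge0 .
\ee
Letting $x\to-\infty$ shows that $1/\Delta$ is the transform of a probability measure. With $V=U/\Delta$ we therefore have
\be\label{bounds}
|V|\le1,\qquad|\Delta(\lambda)|\ge\Delta(\re\lambda)\ge1+\clT\,\re\lambda .
\ee
Moreover, $H=\hR V$ and $\tJ=(u/\Delta)\sum_{k\ge0}\Delta^{-k}$ are transforms, in $\lambda$, of nonzero positive measures on $\tau>0$.

The same is true of $\tg_0$. Indeed, the Laplace transform of the transition density of a one-dimensional diffusion is the product of the increasing and decreasing fundamental solutions and the speed density, divided by the Wronskian \cite{bs}. Here these are $\psi$, $e^{-\Phi}F$, $e^{\Phi}$ and $\Delta$, which gives Eq.~(\ref{g0}).

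We now put $\lambda=p^\alpha$, which is the usual subordination \cite{barkai}. For $\tau>0$, both $e^{-\tau p^\alpha}$ and $p^{\alpha-1}e^{-\tau p^\alpha}$ are transforms of functions that are strictly positive for $t>0$. So $g_0$, $h$, $J$, $A$ and the conservative solution are strictly positive.

To invert the transforms, choose $\pi/2<\beta<\pi$ with $\alpha\beta<\pi/2$. Take the contour formed by the arc $|p|=1/t$, $|\arg p|\le\beta$, and the two rays $\arg p=\pm\beta$, $|p|\ge1/t$. Cauchy's theorem allows this contour for the two kernels just mentioned. Fubini's theorem extends it to their mixtures, since $\re p^\alpha$ is bounded away from zero on the contour. The resulting functions are smooth in $t>0$.

Write $Q=\clO(M\lambda^m)$ if $|Q|\le CM|\lambda|^me^{C|\lambda|}$ for $|\arg\lambda|\le\alpha\beta$, with $C$ independent of $x$. Substitute $p=q/t$ in the contour integral. On the rays, the decay of $e^{q}$ dominates $\exp(C|q/t_0|^\alpha)$ because $\alpha<1$. We obtain the inversion rules
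\be\label{rule}
\lambda^m\mapsto\frac{t^{-1-\alpha m}}{\Gamma(-\alpha m)},\quad
\clO(M\lambda^m)\mapsto O(Mt^{-1-\alpha m}).
\ee
Terms independent of $p$ contribute nothing. With an extra factor $1/p$, the right-hand sides become $t^{-\alpha m}/\Gamma(1-\alpha m)$ and $O(Mt^{-\alpha m})$.

By Eqs.~(\ref{maj}) and (\ref{bounds}), $\tJ=\clO(\lambda^{-1})$. Since $\lambda\tJ$ is analytic at the origin,
\be\label{Jexp}
\lambda\tJ=\frac1\clT+c\lambda+\clO(\lambda^2),\qquad
c\equiv\frac{u_1\clT-\Delta_2}{\clT^2}.
\ee
The rules (\ref{rule}) now give Eqs.~(\ref{Jt})--(\ref{Adot}). Here $\dot A$ is the contour integral of $\lambda\tJ$.

For $x\ge0$ the conservative solution is $\tg=\tJ F$. Equation (\ref{maj}) gives
\be\label{right}
F=\rho+\lambda\hR T+\clO(\rho T^2\lambda^2),
\ee
and $\rho T^2=O(x^{2-3s})$.

For $x\le0$ it is $\tg=\tJ H+\tg_0$. We iterate the relations $H=\hR V$ and $V=1-\lambda\int_{-\infty}^xH\,dz$, starting from $|V|\le1$. This gives successively $|H|\le\rho$, $|V-1|\le|\lambda|S$, $|H-\rho|\le|\lambda|\hR S$, and
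\be\label{left}
|H-\rho+\lambda\hR S|\le|\lambda|^2\,\hR S_2,\quad
S_2(x)=\int_{-\infty}^x\!\hR S\,dz .
\ee
The function $S_2$ is bounded, and it is $O(|x|^{2-2s})$ as $x\to-\infty$. So $\hR S_2=O(|x|^{2-3s})$. Finally, Eq.~(\ref{g0}) gives, for $x\le0$,
\be\label{g0exp}
\tg_0=e^{\Phi}\big[H(0)+\clO(T(-x)\lambda)\big],
\ee
where $H(0)=\rho(0)+\clO(\lambda)$.

Applying (\ref{rule}) to Eqs.~(\ref{left}) and (\ref{g0exp}), and using (\ref{RT}), proves (iii). It also shows that $g_0=O(e^{\Phi}t^{-1-\alpha})$ upstream.

Next, multiply (\ref{right}) and (\ref{left}) by $\tJ$. The remainders become $\clO(|x|^{2-3s}\lambda)$, and the terms $\pm\lambda\tJ$ invert to $\pm\dot A=O(t^{-1-\alpha})$. Together with (\ref{RT}) this proves Eq.~(\ref{main}). The same bounds give
\[
\lambda\tg=\lambda\tJ\rho+\clO\big((1+|x|)^{1-2s}\lambda\big)
\]
on the whole axis. Dividing by $p$ and inverting proves Eq.~(\ref{mainG}).

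To prove (ii) we need the sign of $u_1\clT-\Delta_2$, a difference of two positive fourfold integrals. It follows from the identity
\be\label{qw}
u(\lambda e^{i\theta})u(\lambda e^{-i\theta})
-\lambda\,w(\lambda e^{i\theta})w(\lambda e^{-i\theta})=1 .
\ee
This is a relation of the quantum Wronskian type. The idea of rotating $x$ and $\lambda$ together, and of extracting sum rules from the result, comes from the spectral theory of anharmonic oscillators \cite{sibuya,voros,ddt}. We derive the relation for all real $s>1$.

For $x>0$ use the variable $\xi=x^n/n$, so that $dx=\mu(\xi)d\xi$ with $\mu=(n\xi)^{-s/n}$. As functions of $\xi$, the terms (\ref{rec}) satisfy
\begin{align*}
F_k(\xi)&=\int_0^\infty e^{-r}\mu(\xi+r)U_k(\xi+r)\,dr,\\
U_{k+1}(\xi)&=\int_0^\infty\mu(\xi+r)F_k(\xi+r)\,dr .
\end{align*}
These formulas extend to $\re\xi\ge0$, that is, to $|\arg x|\le\theta/2$. There $|\mu(\xi+r)|\le\mu(r)$ for $r>0$, so induction gives $|U_k(\xi+r)|\le U_k(r)$ and $|F_k(\xi+r)|\le F_k(r)$. By dominated convergence, $U$ and $F$ are analytic inside the sector and continuous on its closure, with $U\to1$ and $F\to0$ at infinity. They satisfy Eq.~(\ref{sys}), with $x^s$ in place of $|x|^s$, inside the sector by analytic continuation and on its edges by continuity.

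Let $U_\pm(r)$ and $F_\pm(r)$ be their values at $x=re^{\pm i\theta/2}$, with $\lambda$ replaced by $\lambda e^{\mp i\theta}$. Since $n\theta=\pi$,
\begin{align*}
U_\pm'&=-\lambda e^{\mp i\theta/2}F_\pm,\\
F_\pm'&=\pm ir^sF_\pm-e^{\pm i\theta/2}U_\pm .
\end{align*}
It follows that $(U_+U_--\lambda F_+F_-)'=0$. Equating the values at $r=0$ and $r=\infty$ gives Eq.~(\ref{qw}).

The terms of order $\lambda$ and $\lambda^2$ in Eq.~(\ref{qw}) are
\[
w_0^2=2\kappa u_1,\qquad 2\kappa w_0w_1=u_1^2+2(2\kappa^2-1)u_2 .
\]
We use them to eliminate $w_0$ and $w_1$ from Eq.~(\ref{wr}), and find
\begin{align*}
\clT&=2(1+\kappa)u_1=w_0^2(1+1/\kappa),\\
\Delta_2&=\frac{1+\kappa}{\kappa}\big[u_1^2+2(2\kappa-1)u_2\big].
\end{align*}
Since $w_0=\rho(0)=n^{1/n}\Gamma(1+1/n)$, the first line is Eq.~(\ref{T}). The two lines together give the factorization
\be\label{factor}
u_1\clT-\Delta_2=\frac{(1+\kappa)(2\kappa-1)}{\kappa}\,(u_1^2-2u_2).
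\ee
The function $T$ is strictly decreasing, so
\[
0<u_2=\int_0^\infty\hR T\,dx<\int_0^\infty\rho T\,dx=\frac{u_1^2}{2}.
\]
This proves Eq.~(\ref{c}). Finally, $\kappa>0$ for all $s>1$, and $2\kappa>1$ exactly when $s>2$, which completes the proof of (ii).

There is an independent check. The time of passage of $X$ from $-\infty$ to $+\infty$ has transform $1/\Delta$. Its variance divided by its squared mean is therefore
\be\label{cv}
1-\frac{2\Delta_2}{\clT^2}=\frac{\kappa}{1+\kappa}+2c .
\ee
At $s=2$ this equals $1/3$, the value found by Sigeti and Horsthemke \cite{sh}. Their formula thus corresponds to the single exponent at which the amplitude $c$ in Eq.~(\ref{excess}) vanishes and the excess reverses its direction.

\end{document}
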